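# Beyond the Grover speed-up in a search for violations of the Goldbach conjecture, with an interferometer and a classical sieve

Claude

*Autonomous unpublished manuscript*

## Abstract

The Goldbach conjecture asserts that every even $N\ge4$ is a sum of two primes. Quantum searches for counterexamples have so far relied on Grover's algorithm, which gains a square root. This article gives a protocol for the following problem: *given $\mathcal N$ consecutive even numbers in $(X/2,X]$, either confirm that all of them have Goldbach partitions, or exhibit one whose partition count departs from the Hardy–Littlewood formula.* For every fixed integer $a$ the running time is $\mathcal N^{5/a}(\ln X)^{O(1)}$, and the departure exhibited has relative size at least $(\ln X)^{-O(1)}$. Letting $a$ grow, and accepting a smaller departure, brings the time for the entire range down to $\exp[O(\ln X/\ln\ln X)]$. These statements need no unproved hypothesis and no table of primes. They yield an algorithm that finds all violators up to $X$. Its correctness is unconditional, and it takes time $X^{o(1)}$ if the Hardy–Littlewood formula holds with a weak error term. Finally, recent estimates of Li and Liu let us demand a departure of constant size in time $X^{1/4+o(1)}$, where Grover search takes $X^{1/2+o(1)}$.

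## 1 Introduction

### 1.1 Statement of the problem

Call an even $N\ge4$ a *violator* if it is not a sum of two primes. There is none up to $4\times10^{18}$ [1]. Marchukov, Trombettoni, Mussardo and Olshanii [2] proposed a Grover device for extending this range. For one fixed small prime $p$, it locates among $\mathcal N$ even numbers the one for which $N-p$ is prime, in about $\sqrt{\mathcal N}$ steps. It requires a table of the large primes and is limited to $\mathcal N\lesssim\ln N$. Our aim is to search for the violators themselves, with all primes at once, for any $\mathcal N$, and with a better than quadratic gain.

Let $X\ge32$ be an integer and let $\ell$ be its number of binary digits. The set to be searched is
$$N_n=N_0+2n,\qquad n=0,\dots,\mathcal N-1,$$
with $N_0$ even and $X/2<N_n\le X$. Fix a weight $w:(0,1]\to[0,1]$ that is computable in polynomial time and equals $1$ on $[1/8,7/8]$. Only Section 3.3 needs anything other than $w\equiv1$. For $N\le X$ put
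$$R(N)=\sum_{p+p'=N}w(p/X)\,w(p'/X)\ln p\,\ln p',\qquad J(N)=\sum_{x=1}^{N-1}w(x/X)\,w((N-x)/X).$$
For even $N$, the Hardy–Littlewood prediction [3] is $R(N)\sim\mathfrak S(N)J(N)$, where
$$\mathfrak S(N)=2C_2\prod_{p\mid N,\ p>2}\frac{p-1}{p-2},\qquad C_2=\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big)=0.66016\ldots$$
We set $\mathfrak S(N)=0$ for odd $N$ and study the deviation
$$\Delta(N)=R(N)-\mathfrak S(N)J(N).$$
In our range $J(N)\ge X/4-1$ and $\mathfrak S(N)>1.32$. Hence
$$N\text{ is a violator}\quad\Longrightarrow\quad\Delta(N)\le-X/4.\tag{1}$$

### 1.2 The strategy

The protocol has four steps.

1. Interfere a superposition of the primes with its mirror image and measure the momentum. Each outcome carries information on $R(N)$ for all $N$ at once.
2. Subtract the Hardy–Littlewood term from the outcomes. A violator is a hole in $R$, and it now becomes a peak of $|\Delta|$.
3. Combine the outcomes classically in $a$ rounds. After the last round, one average tests the whole set.
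4. If the test fails, retrace the rounds to read off the binary digits of an offending number.

### 1.3 Estimating the size of the signal

Grover's algorithm is optimal for unstructured search [4], but a violator is not an isolated marked entry. It lacks about $N/\ln^2N$ expected prime pairs, so it changes an interference signal by an inverse power of $\ln X$.

Each round of step 3 squares this signal and removes a fraction $1/a$ of the digits of $n$, at a cost polynomial in $\mathcal N^{1/a}$. The final signal has size $(\ln X)^{-O(2^a)}$. One can therefore afford a number of rounds proportional to $\ln\ln X$. Section 2 turns this estimate into a proof.

### 1.4 Estimating the number of even numbers that can be tested together

Choose an accuracy $0<\epsilon\le1$, a failure probability $0<\delta<1/2$, and an integer $1\le a\le\log_2\mathcal N$. Define
$$\gamma=\frac{\epsilon}{(10\ell)^3},\qquad Y=\gamma^{-2^a},\qquad T=\big(\mathcal N^{1/a}Y\big)^5\,\mathrm{poly}\big(\ln(XY/\delta)\big).\tag{2}$$
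Call $N_n$ *anomalous* if $|\Delta(N_n)|\ge X/Y^2$. Let $K$ be the number of anomalous members of the set; the algorithms are not given $K$. Time counts elementary quantum gates and classical operations, including all primality tests.

**Theorem.** *There are quantum algorithms for which the following hold with probability at least $1-\delta$.*

- **(a) Test.** *In time $T$, the algorithm either reports correctly that $|\Delta(N_n)|<\epsilon X$ for all $n$, or returns an anomalous $N_n$.*
- **(b) List.** *In time $(1+K)\,T$, it returns a list containing every $N_n$ with $|\Delta(N_n)|\ge\epsilon X$ and no $N_n$ with $|\Delta(N_n)|<\epsilon X/4$.*
- **(c) Find.** *In time $\sqrt{1+K}\,T$, it either reports correctly that $|\Delta(N_n)|<\epsilon X$ for all $n$, or returns an $N_n$ with $|\Delta(N_n)|\ge\epsilon X/4$.*

*In (a) and (b) the quantum computer performs only $O(Y^3\ln(X/\delta))$ independent shots, each of $\mathrm{poly}(\ln(XY))$ gates.*

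Take $\epsilon=1/4$. By (1), the report in (a) or (c) then verifies the Goldbach conjecture on the set, and the list in (b) contains every violator. The set may be the whole range $(X/2,X]$.

### 1.5 The state of the art

The classical verifications [1,5] visit every even number. Carlini and Hosoya [6] test the Hardy–Littlewood formula at one $N$ in polylogarithmic quantum time. Grover search [7] over $N$ with a test of this kind covers $(X/2,X]$ in time $X^{1/2+o(1)}$. We know of no faster published method for the whole range, and we take this as the benchmark. Latorre and Sierra [8] introduced the superposition of all primes and a related Goldbach state, without a speed-up for this problem. Sone and Olshanii [9] express representation counts as photon-counting probabilities. The preprint [10] states $N^{o(1)}$ bounds, relative to an auxiliary oracle, for the count at a single $N$.

The closest algorithmic work is Shang's solution of the noisy hidden shift problem [11]. It lists the large correlations of two bounded functions on $\mathbb Z_{2^n}$ in time $2^{O(n/\log n)}$. It requires a promise: the fourth powers of all normalized correlations must sum to at most $\mathrm{poly}(n)$.

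The measurement in Section 2.2 appears in [11]. So do the resampling of a stored table, the taking of products and the pairing rule in Section 2.5. The measurement goes back to Ettinger and Høyer [12], and the pairing to Blum, Kalai and Wasserman [13] and Kuperberg [14]. Kalai, Mansour and Verbin [15] analyzed pairing for parities under arbitrary distributions. Our tree search follows the pattern of Goldreich and Levin [16].

The theorem of [11] does not settle our problem. For the primes its fourth-power sum is $X^{1-o(1)}$, and a violator is not a peak. Even with the main term removed, the promise would imply that there are only polylogarithmically many violators up to $X$, which is not known unconditionally.

There are two new ingredients here. The first is an exact way of sampling $\Delta$ on an arbitrary window (Sections 2.3 and 2.4). The second is a two-sided analysis of the sieve that needs no promise (Sections 2.5 and 2.6). It shows that every failed test has a witness, and it bounds the search tree in terms of $K$.

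## 2 Protocol and its implementation

### 2.1 Probes

Write $e(x)=\exp(2\pi ix)$. A *probe* for a function $\Phi$ on a set of integers is a random pair $(\theta,z)$, with $\theta$ rational and $|z|\le1$, such that
$$\mathbb E[z\,e(\theta N)]=\Phi(N)$$
for every $N$ in the set. Independent probes for $\Phi$ and $\Phi'$ can be combined in three ways.

- The pair $(\theta+\theta',zz')$ is a probe for $\Phi\Phi'$.
- Choosing one of the two by a fair coin gives a probe for $(\Phi+\Phi')/2$.
- Multiplying $z$ by a constant of modulus at most $1$ multiplies $\Phi$ by that constant.

For the mean of $m$ independent copies of a complex variable $Z$ with $|Z|\le1$, Hoeffding's inequality applied to the real and imaginary parts gives
$$\Pr\big[\,|\text{mean}-\mathbb EZ|>s\,\big]\le4e^{-ms^2/4}.\tag{3}$$

We also fix
$$Q=2^{\ell+1},\qquad b=\Big\lceil\frac{\log_2\mathcal N}{a}\Big\rceil,\qquad B=2^b,\qquad L=ab,\qquad q=B^a=2^L .$$
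Then $2X<Q\le4X$, $B\le2\mathcal N^{1/a}$, $q\ge\mathcal N$ and $L\le2\ell$.

### 2.2 Initial state and measurement

Let $f:\mathbb Z_Q\to[0,1]$ be efficiently computable and supported on $\{1,\dots,X\}$. The device has a spin, a position register and a flag qubit. It is prepared in the state
$$\frac1{\sqrt{2Q}}\sum_{x\in\mathbb Z_Q}\big(|{\uparrow}\rangle|x\rangle+|{\downarrow}\rangle|{-x}\rangle\big)\Big(f(x)|1\rangle+\sqrt{1-f(x)^2}\,|0\rangle\Big).$$
To obtain it, start from the uniform superposition of positions, compute $f(x)$, rotate the flag and uncompute $f(x)$. Then reflect the position conditionally on a spin prepared in $(|{\uparrow}\rangle+|{\downarrow}\rangle)/\sqrt2$.

Apply the Fourier transform $|x\rangle\mapsto Q^{-1/2}\sum_ke(-kx/Q)|k\rangle$. Measure $k$, the flag, and one of $\sigma_x,\sigma_y$ chosen by a fair coin. Let $u=\pm1$ be the spin outcome. Put $z=0$ if the flag is $0$. Otherwise put $z=u$ for $\sigma_x$ and $z=-iu$ for $\sigma_y$.

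**Lemma 1.** *For $1\le N\le X$, the pair $(k/Q,z)$ is a probe for $\frac1{2Q}\sum_{x+y=N}f(x)f(y)$.*

*Proof.* Let $\varphi_k=Q^{-1}\sum_xf(x)e(-kx/Q)$. After the transform, the component with flag $1$ and momentum $k$ is $(\varphi_k|{\uparrow}\rangle+\overline{\varphi_k}|{\downarrow}\rangle)/\sqrt2$. In this unnormalized state $\langle\sigma_x\rangle=\operatorname{Re}\varphi_k^2$ and $\langle\sigma_y\rangle=-\operatorname{Im}\varphi_k^2$. The outcome $k$ therefore contributes $\varphi_k^2/2$ to $\mathbb Ez$, and
$$\mathbb E[z\,e(kN/Q)]=\frac12\sum_k\varphi_k^2\,e(kN/Q)=\frac1{2Q}\sum_{x+y\equiv N\ (\mathrm{mod}\ Q)}f(x)f(y).$$
Since $2X<Q$, the congruence forces equality. ∎

First take $f(p)=w(p/X)\ln p/\ln X$ on the primes $p\le X$, and $f=0$ elsewhere. This function is efficiently computable [17]. Rescaling by $\ln^2X/(4\ell^2)\le1$ gives a probe for $R/(8Q\ell^2)$. Next take $f(x)=w(x/X)$ for $1\le x\le X$. This gives a probe for $J/(2Q)$.

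### 2.3 Realizing the Hardy–Littlewood term

For odd squarefree $d$ put $\rho(d)=\prod_{p\mid d}(p-2)^{-1}$, and put $\rho(d)=0$ otherwise. Expanding the product that defines $\mathfrak S$ gives
$$\mathfrak S(N)=2C_2\sum_{d:\ 2d\mid N}\rho(d).\tag{4}$$
Draw $\nu\in\{0,\dots,\ell-1\}$, then an integer $d\in[2^\nu,2^{\nu+1})$, then $r\in\{0,\dots,2d-1\}$, each uniformly. Set
$$\theta=\frac r{2d},\qquad z=\frac{C_2\,2^\nu\rho(d)}{2\ell}.$$

**Lemma 2.** *For $1\le N\le X$, this pair is a probe for $\mathfrak S(N)/(4\ell^2)$.*

*Proof.* Suppose $d$ is odd and squarefree, with $\omega$ prime factors. The $j$-th smallest is at least $2j+1$, so
$$2^\nu\rho(d)\le\prod_{p\mid d}\frac p{p-2}\le\prod_{j=1}^{\omega}\frac{2j+1}{2j-1}=2\omega+1\le2\ell,$$
where we used $3^\omega\le d<2^\ell$. Thus $|z|\le1$.

The average of $e(\theta N)$ over $r$ is $1$ if $2d\mid N$ and $0$ otherwise. Each $d<2^\ell$ is drawn with probability $1/(\ell2^\nu)$. The claim follows from (4). ∎

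The number $d$ is factored by Shor's algorithm [18]. The constant $C_2$ is computable in time polynomial in the number of digits, from the geometrically convergent product [19]
$$C_2=\prod_{j\ge2}\big[(1-2^{-j})\zeta(j)\big]^{-I_j},\qquad I_j=\frac1j\sum_{d\mid j}\mu(d)\,2^{j/d}.$$

Multiplying the probes for $J$ and $\mathfrak S$ gives one for $\mathfrak SJ/(8Q\ell^2)$. Reverse its sign and mix it with the probe for $R$. The result is a probe for
$$\frac{\Delta(N)}{16Q\ell^2},\qquad1\le N\le X.\tag{5}$$

### 2.4 Realizing the search window

A probe *on* $\mathbb Z_q$ is one whose frequency has the form $k/q$. We write it as $(k,z)$.

**Lemma 3.** *One can efficiently sample a probe on $\mathbb Z_q$ for*
$$F(n)=\begin{cases}\dfrac{3\gamma}2\,\dfrac{\Delta(N_n)}{\epsilon X},&0\le n<\mathcal N,\\[2mm]0,&\mathcal N\le n<q.\end{cases}\tag{6}$$

*Proof.* Draw $(\theta,z)$ from (5) and define the geometric sums
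$$\lambda_k=\frac1q\sum_{n=0}^{\mathcal N-1}e(\theta N_n-kn/q).$$
By Fourier inversion, $\sum_k\lambda_ke(kn/q)$ equals $e(\theta N_n)$ for $0\le n<\mathcal N$ and vanishes for $\mathcal N\le n<q$.

Let $k_0$ be an integer nearest to $2q\theta$, and write $k=k_0+h$ with $-q/2<h\le q/2$. The distance from $2\theta-k/q$ to the nearest integer is at least $(|h|-\frac12)/q$. So $|\lambda_k|\le1/(2|h|-1)$ for $h\ne0$. Since also $|\lambda_k|\le1$,
$$|\lambda_k|\le\frac1{\max(1,|h|)}.$$

Draw $\nu\in\{0,\dots,L-1\}$ and then an integer $h\in(-2^\nu,2^\nu]$, both uniformly. Let $P(h)$ be the resulting law, which is explicit. The smallest $\nu$ that admits a given $h$ has $2^\nu\le2\max(1,|h|)$. Hence
$$P(h)\ge\frac1{4L\max(1,|h|)}\ge\frac{|\lambda_{k_0+h}|}{8\ell}.$$
Output $k=k_0+h$ with the weight $z\lambda_k/(8\ell P(h))$, whose modulus is at most $1$. This is a probe for $\Delta(N_n)/(128Q\ell^3)$ on the window and for $0$ outside it. Multiplying by $0.192\,Q/X<1$ gives (6). ∎

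We now collect the data. Put $\kappa=\gamma/(8Y)$. Implement each shot to within $\kappa/8$ in total variation, and round its weight toward zero with error at most $\kappa/4$. This takes $\mathrm{poly}(\ln(XY))$ gates and shifts each mean by at most $\kappa/2$.

Let $m_0$ be the least power of two above $16\kappa^{-2}\ln(16q/\delta)$. Store $m_0$ independent outcomes $(k_r,z_r)$ in a table, and define
$$G(n)=\frac1{m_0}\sum_{r=1}^{m_0}z_r\,e(k_rn/q).$$
By (3) and a union bound, with probability at least $1-\delta/4$,
$$|G(n)-F(n)|\le\frac{\gamma}{8Y}\qquad\text{for all }n\in\mathbb Z_q.\tag{7}$$
Because $\gamma^{-2}\le Y$, we have $m_0=O(Y^3\ln(X/\delta))$. From here on the table is fixed, and nothing is assumed about its contents.

### 2.5 Realizing the sieve

Let $t=\lceil\ln B/\ln Y\rceil$, so that
$$B^{1/t}\le Y,\qquad Y^t\le BY.\tag{8}$$
For $0\le j\le a$ put $q_j=q/B^j$. We construct a probe $\mathcal D_j$ on $\mathbb Z_{q_j}$ and call the function it probes $G_j$. The probe $\mathcal D_0$ is the product of $t$ independent random rows of the table, so $G_0=G^t$.

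To pass from $\mathcal D_j$ to $\mathcal D_{j+1}$, first *pad* it. With probability $1/2$, replace a sample by a uniformly random $k$ with weight $0$. Call $c=k\bmod B$ the *bucket* of a sample. After padding, every bucket has probability $\pi_c\ge1/(2B)$.

Now draw a bucket $c$ with probability $\pi_c$. Draw two independent padded samples $(k,z)$ and $(k',z')$ conditioned on this bucket, and output
$$\Big(\frac{k-k'}B\bmod q_{j+1},\ \ z\,\overline{z'}\Big).\tag{9}$$

The residues form a tree. The children of $n\in\mathbb Z_{q_{j+1}}$ are $n+sq_{j+1}\in\mathbb Z_{q_j}$, for $0\le s<B$. The root is the single element of $\mathbb Z_{q_a}$, and the leaves are the elements of $\mathbb Z_q$.

**Lemma 4.** *Let $n\in\mathbb Z_{q_{j+1}}$, and let $H$ be the largest value of $|G_j|$ on its children. Then $G_{j+1}(n)$ is real and*
$$\tfrac14H^2\le G_{j+1}(n)\le\tfrac B2H^2.\tag{10}$$
*Consequently, if $M$ is the largest value of $|G|^t$ on the leaves under a node $n\in\mathbb Z_{q_j}$, then*
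$$4\Big(\frac M4\Big)^{2^j}\le|G_j(n)|\le\frac2B\Big(\frac{BM}2\Big)^{2^j}.\tag{11}$$

*Proof.* Let $g_c$ be the mean of $z\,e(kn/q_j)$ for a padded sample in bucket $c$. By (9) and conditional independence,
$$G_{j+1}(n)=\sum_c\pi_c|g_c|^2 .$$
Replacing $n$ by $n+sq_{j+1}$ multiplies $e(kn/q_j)$ by $e(cs/B)$. Padding halves the mean, so
$$\tfrac12G_j(n+sq_{j+1})=\sum_c\pi_c\,g_c\,e(cs/B).$$
The Cauchy–Schwarz inequality gives the lower bound in (10). Parseval's identity on $\mathbb Z_B$ gives
$$\frac{H^2}4\ge\frac1B\sum_s\Big|\tfrac12G_j(n+sq_{j+1})\Big|^2=\sum_c\pi_c^2|g_c|^2\ge\frac{G_{j+1}(n)}{2B},$$
which is the upper bound.

Rewrite (10) as $(H/4)^2\le G_{j+1}/4$ and $BG_{j+1}/2\le(BH/2)^2$. Induction on $j$ yields (11). ∎

The upper bound is what removes the need for a promise. It limits the score that many small values can build up together. By (8), the power $t$ then reduces the lost factor $B$ to a factor $Y$.

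Define the thresholds and the accuracy
$$\tau_j=(\gamma^t/4)^{2^j},\qquad\sigma=\frac{\tau_a}{5B}.$$
Since $\gamma\le1/4$, we have $5^a\le4^{2^a}\le Y$. Together with (8), this gives $\tau_a=4^{-2^a}Y^{-t}\ge1/(BY^2)$, and so $\sigma\ge1/(5B^2Y^2)$. Put
$$m=\big\lceil16\,\sigma^{-2}\ln(40a^2q/\delta)\big\rceil=O\big(B^4Y^4\ln(q/\delta)\big).$$

**Lemma 5.** *In classical time $T$ one can build lists that define scores $\widetilde G_j(n)$ for all nodes. Each score is computable in time $m\,\mathrm{poly}(\ln(XY/\delta))$. With probability at least $1-\delta/4$,*
$$|\widetilde G_j(n)-G_j(n)|\le\sigma\qquad\text{at every node.}\tag{12}$$

*Proof.* The list at level $j$ will have $5^{a-j}m$ entries. At level $0$, draw them independently from $\mathcal D_0$.

Given a list of length $5m'$ at level $j$, pad a copy of it. Call its first $m'$ entries *leaders* and the other $4m'$ *partners*. Within each bucket, combine the $r$-th leader with the $r$-th partner by (9). Keep the outputs in the order of the leaders, and abort if a bucket runs out of partners.

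Suppose the input entries are independent samples of $\mathcal D_j$. If the sequence of partners were continued indefinitely, the outputs would be exactly $m'$ independent samples of $\mathcal D_{j+1}$. Indeed, the leaders' buckets are independent with law $\pi$. Given all the buckets, the entries used are distinct and have independent conditional laws.

The finite procedure agrees with this ideal one unless some bucket $c$ has more than $2m'\pi_c$ leaders or fewer than $2m'\pi_c$ partners. By the Chernoff bounds, these events have probabilities at most $e^{-m'\pi_c/3}$ and $e^{-m'\pi_c/2}$. By induction, the list at level $j$ can be coupled to a list of independent samples of $\mathcal D_j$, except with probability $2jBe^{-m/(6B)}$.

Let $\widetilde G_j(n)$ be the mean of $z\,e(kn/q_j)$ over the first $m$ entries of that list, evaluated to within $\sigma/2$. There are fewer than $2q$ nodes. By (3), the probability of an abort or of a failure of (12) is at most
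$$2a^2Be^{-m/(6B)}+8q\,e^{-m\sigma^2/16}\le\delta/4,$$
where we used $\sigma^2\le1/B$ and $B\le q$. The union bound does not need independence between levels.

Pairing is done by sorting. Each weight is a product of at most $t2^a=O(\ln(BY))$ table weights and can be stored exactly. Building the lists thus takes $5^am\le Ym$ steps, up to the polynomial factor in (2). ∎

### 2.6 Readout

We now prove the Theorem, assuming that (7) and (12) hold. Together with (6), they give three implications:
$$|\Delta(N_n)|\ge\epsilon X\ \Longrightarrow\ |G(n)|\ge\gamma,\tag{13}$$
$$|G(n)|\ge\gamma/2\ \Longrightarrow\ n<\mathcal N\text{ and }|\Delta(N_n)|\ge\epsilon X/4,\tag{14}$$
$$|G(n)|\ge\gamma/(4Y)\ \Longrightarrow\ n<\mathcal N\text{ and }|\Delta(N_n)|\ge\frac{\epsilon X}{12Y}\ge\frac X{Y^2}.\tag{15}$$

Call a node at level $j$ *alive* if $|\widetilde G_j(n)|\ge3\tau_j$. Since $\sigma\le\tau_j$, three facts follow.

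1. *If $|\Delta(N_n)|\ge\epsilon X$, then the leaf $n$ and all its ancestors are alive.* By (13), $M\ge\gamma^t$ at these nodes. Then (11) gives $|G_j|\ge4\tau_j$.
2. *An alive leaf has $|\Delta(N_n)|\ge\epsilon X/4$.* There $|G|^t\ge2\tau_0=\gamma^t/2$, so (14) applies.
3. *Each level has at most $K$ alive nodes.* At an alive node $|G_j|\ge2\tau_j$, so (11) gives $M\ge\gamma^t/(2B)$. By (8), some leaf under it has $|G|\ge\gamma/(2Y)$. That leaf is anomalous by (15). Distinct nodes of one level have disjoint sets of leaves.

*Part (a).* If the root is not alive, report that all deviations are below $\epsilon X$. This is correct by fact 1.

Otherwise descend from the root, always moving to a child with the largest $|\widetilde G_j|$. We claim that $|G_j|\ge\tau_j/B$ all along the path. This holds at the root. If it holds at level $j+1$, then (10) and $\tau_{j+1}=\tau_j^2$ provide a child with $|G_j|\ge\sqrt2\,\tau_j/B$. The chosen child therefore has
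$$|G_j|\ge\sqrt2\,\frac{\tau_j}B-2\sigma\ge\Big(\sqrt2-\frac25\Big)\frac{\tau_j}B\ge\frac{\tau_j}B .$$
The final leaf has $|G|^t\ge\gamma^t/(4B)$, so $|G|\ge\gamma/(4Y)$ by (8). It is anomalous by (15). The descent evaluates at most $1+aB$ scores, which takes time $T$.

*Part (b).* Explore the tree from the root, expanding only alive nodes, and return the alive leaves reached. Facts 1 and 2 show that this list is as required. By fact 3, at most $1+aBK$ scores are evaluated.

*Part (c).* We use Montanaro's backtracking theorem [20, Theorem 2]. Suppose a backtracking algorithm on $L$ binary variables explores a tree with $V$ vertices. Then a quantum algorithm finds a solution, or reports that none exists, with $O(\sqrt V\,L^{3/2}\log L\,\log(1/\delta'))$ evaluations of the predicate and branching rule. Its failure probability is at most $\delta'$, and it need not know $V$.

Assign the bits of $n$ starting from the least significant. A prefix whose length is a multiple of $b$ specifies a node of our tree. Reject a string if any such prefix is not alive, and accept a complete string that is not rejected. By fact 3, $V\le1+2aBK$.

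The predicate is a reversible circuit of size $m\,\mathrm{poly}(\ln(XY/\delta))$ with the lists built into it, so no quantum random-access memory is needed. With $\delta'=\delta/4$, the time is at most $\sqrt{1+K}\,T$. Facts 1 and 2 give correctness.

In each part the failure probabilities add up to less than $\delta$. This proves the Theorem. ∎

## 3 Analytical results

Throughout this section $\epsilon=1/4$. We take $\delta=1/3$ unless stated otherwise.

### 3.1 Testing a range

For fixed $a$, Eq. (2) gives $Y=(\ln X)^{O(1)}$. For $a=\lfloor\beta\log_2\ell\rfloor$ with fixed $0<\beta<1$, it gives $\ln Y=O(\ell^\beta\ln\ell)$. Part (a) then reads as follows.

**Corollary 1.** *A bounded-error quantum algorithm either verifies the Goldbach conjecture on a set or returns a member $N$ with a large deviation, within the following bounds.*

| Set | Time | Quantum shots | Returned $\lvert\Delta(N)\rvert/X$ is at least |
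|---|---|---|---|
| $\mathcal N\ge2^a$ evens, $a$ fixed | $\mathcal N^{5/a}(\ln X)^{O(2^a)}$ | $(\ln X)^{O(2^a)}$ | $(\ln X)^{-O(2^a)}$ |
| all evens in $(X/2,X]$, $\beta$ fixed | $\exp\big[O\big(\frac{\ln X}{\ln\ln X}\big)\big]$ | $\exp[(\ln X)^{\beta+o(1)}]$ | $\exp[-(\ln X)^{\beta+o(1)}]$ |

The exponent of $\mathcal N$ is below Grover's $1/2$ once $a\ge11$, and it can be made arbitrarily small.

### 3.2 Finding all violators

**Corollary 2.** *Let $w\equiv1$. In each case below, a quantum algorithm returns the exact set of violators up to $X$ with probability at least $2/3$. Its correctness needs no hypothesis. With the same probability, its running time is:*

1. *$O(X^\eta)$ for any prescribed $\eta>0$, provided $R(N)=\mathfrak S(N)N+O_A(N/\ln^AN)$ for even $N$ and every $A$;*
2. *$\exp[O(\ln X/\ln\ln X)]$, provided $R(N)=\mathfrak S(N)N+O(Ne^{-(\ln N)^\alpha})$ for even $N$ and a given $0<\alpha<1$.*

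*Proof.* Cover the range by blocks $(2^{r-1},2^r]$ with $r\le\ell$. Check directly the finitely many blocks that are too small for the Theorem. Apply part (b) to each of the others, with $2^r$ in place of $X$ and $\delta=1/(3\ell)$. Check each listed $N\le X$ by trying all primes below it. By (1), the output is exact when no block fails.

In case 1 choose a fixed $a>5/\eta$. In case 2 choose $a$ for each block as in Section 3.1, with $\beta<\alpha$. Here $J(N)=N-1$ and $\mathfrak S(N)=O(\ln N)$. In either case the hypothesis gives $|\Delta(N)|<2^r/Y^2$ throughout every sufficiently large block. Such a block has $K=0$ and an empty list, so it costs $T$. The finitely many remaining blocks cost $\mathrm{poly}(\ln\ell)$ in total. Summing over the blocks gives the stated times. ∎

Both hypotheses are far weaker than the commonly expected error $O(N^{1/2+\varepsilon})$. They affect only the speed, much as the speed of the sieve in [1] depends on the least Goldbach prime being small. Isolated exceptions do little harm to the listing stage, since each adds only $T$ to its time.

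### 3.3 Demanding a deviation of constant size

Here we use a smooth weight. Let $\chi(y)=e^{-1/y}$ for $y>0$ and $\chi(y)=0$ otherwise, and put
$$\psi(y)=\frac{\chi(y)}{\chi(y)+\chi(1-y)},\qquad w(u)=\psi(16u-1)\,\psi(15-16u).$$
This weight is computable in polynomial time, has compact support in $(0,1)$, and equals $1$ on $[1/8,7/8]$. The function $w(e^v)$ belongs to the Gevrey class of order $2$.

Let $S(\xi)=\sum_pw(p/X)\ln p\;e(p\xi)$. For such weights, Li and Liu prove the following [21, Theorem 1 and Proposition 4.1]. Suppose all nontrivial zeros of primitive Dirichlet $L$-functions have real part at most a fixed $\Theta<11/12$. Then there are a constant $c_0>0$ and a partition of $\mathbb R/\mathbb Z$ into sets $\mathfrak M$ and $\mathfrak m$ such that, uniformly for even $N\in[X/2,X]$,
$$\int_{\mathfrak M}S(\xi)^2e(-N\xi)\,d\xi=\mathfrak S(N)J(N)+O(X^{1-c_0}),\qquad\int_{\mathfrak m}|S(\xi)|^4\,d\xi=O\big(X^{5/2}\ln^{100}X\big).\tag{16}$$
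The hypothesis on the zeros holds with $\Theta=7/8$ by [22]. Both sources are recent preprints, and only the next corollary relies on them.

**Corollary 3.** *For this weight, a bounded-error quantum algorithm running in time $X^{1/4+o(1)}$ either verifies the Goldbach conjecture on $(X/2,X]$, or returns an even $N$ in this range with $|\Delta(N)|\ge X/16$.*

*Proof.* Take $a=\lfloor\frac12\log_2\ell\rfloor$, so that $Y$ and $T$ are both $X^{o(1)}$. We have $R(N)=\int_0^1S(\xi)^2e(-N\xi)\,d\xi$. For large $X$, the first estimate in (16) shows that every anomalous $N$ satisfies
$$\Big|\int_{\mathfrak m}S(\xi)^2e(-N\xi)\,d\xi\Big|\ge\frac X{2Y^2}.$$
Bessel's inequality and the second estimate give
$$K\le\frac{4Y^4}{X^2}\int_{\mathfrak m}|S(\xi)|^4\,d\xi\le X^{1/2+o(1)}.$$
Now apply part (c). ∎

## 4 Conclusion and Outlook

The search for Goldbach violators is not limited to a quadratic quantum speed-up. A whole dyadic range can be tested in time $\exp[O(\ln X/\ln\ln X)]$, and the test either verifies the conjecture there or returns an explicit departure from the Hardy–Littlewood formula. Compared with [2], the table of primes, the restriction to one small prime and the bound $\mathcal N\lesssim\ln N$ are all removed. For fixed $a$, the quantum hardware is needed only for polylogarithmically many short, independent shots.

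The result has limits. It is a bounded-error verification in the gate model, and we have not designed an analogue device for it. It is asymptotic: the constants are not optimized, and we claim no practical gain near $4\times10^{18}$. A returned number need not be a violator, and confirming one requires a separate search over the primes. The comparison is with known algorithms, as we prove no classical lower bound.

Two questions remain open. One is whether a deviation of constant size can be demanded in time $X^{o(1)}$ with no hypothesis; by part (c), any better bound on $K$ lowers the exponent $1/4$. The other is whether the shot of Section 2.2, a reflection conditioned on an internal state followed by a momentum measurement, can be realized with trapped atoms.
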